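# Edgeworth expansions and coverage accuracy of the spatially dependent wild bootstrap for irregularly spaced high-dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Edgeworth expansions of every order for the mean of a $p$-variate, rapidly mixing random field observed at $n$ random sites in a region of volume $N$. The expansions hold conditionally on the sites and uniformly over rectangles, and $p$ may be far larger than $n$. We assume no Markov structure and no conditional Cramér condition: the irregular spacing itself makes Cramér's condition for a single observation sufficient. Under pure increasing domain sampling and a sparse eigenvalue condition, Cramér's condition on $k$-dimensional marginals gives the error $N^{-(k+1)/2}$ up to logarithms, and this exponent is optimal. The expansions extend to $n\le N^{2-\varepsilon}$. They can fail when $n\gg N^2$, and on regular grids. We then bound the coverage error of the spatially dependent wild bootstrap as a function of its bandwidth, and show that an extrapolated version has coverage error $N^{-1}$ up to logarithms.

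## 1. Introduction

Monitoring networks and satellites record many variables, or one variable at many times, at sites scattered irregularly over a region. A standard model treats such data as values $Y(s_1),\dots,Y(s_n)$ of a $p$-variate random field on $\mathbb R^d$, with the sites drawn at random from a region of volume $N=\lambda^d$ (Lahiri, 2003).

Kurisu, Kato and Shao (2021), henceforth KKS, proved a Gaussian approximation over rectangles for the sample mean in this model, allowing $p\gg n$. They also introduced the spatially dependent wild bootstrap (SDWB) for joint confidence intervals. Their error bounds decay more slowly than $n^{-1/12}$ and do not indicate how to choose the bandwidth. In their conclusion they identify the missing tool: an Edgeworth expansion for the mean of such data, which they could not find even for fixed $p$.

There are two obstacles. First, smoothness of each dependent observation does not make the sum smooth, because the smooth parts can cancel. The classical theory therefore assumes a conditional Cramér condition together with an approximate Markov property, and neither follows from mixing. Second, the classical proofs invert the $p$-dimensional characteristic function, which is ineffective when $p\gg n$.

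We remove both obstacles. Theorem 4.1 gives, conditionally on the sites, an expansion with $k$ correction terms and error
$$
(n/N^2)^{(k+1)/2}\times\text{logarithmic factors}.
$$
Its only smoothness hypothesis is Cramér's condition for the $k$-dimensional marginals of one observation. The result is new even for $p=1$, and the corresponding statement for regular grids is false. Theorem 4.2 bounds the coverage error of the SDWB. When $n\asymp N$, it shows that a signed combination of SDWB distributions has coverage error $N^{-1+o(1)}$ at a bandwidth that needs no tuning.

### Contributions and connections to the literature

The first related line of work is *high-dimensional Gaussian approximation*, initiated by Chernozhukov, Chetverikov and Kato (2013, 2017). For independent data, Chernozhukov, Chetverikov, Kato and Koike (2026) and Lopes and Masini (2026) recently obtained the rate $n^{-1/2}$, up to logarithms, for arbitrary covariance. Time series are treated by Zhang and Wu (2017) and Chang, Chen and Wu (2024). Bong, Kuchibhotla and Rinaldo (2023) reach the root-$n$ rate under $m$-dependence. All of these are first-order results.

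The closest higher-order result is that of Koike (2024); see also Song and Feng (2026). Koike proves a one-term expansion over rectangles, with bootstrap coverage expansions, for independent vectors having Stein kernels and an invertible covariance matrix. His logarithmic factors are sharper than ours. We allow spatial dependence and any order, and we use Cramér's condition in place of Stein kernels.

The second line is *Edgeworth expansions under dependence*, in fixed dimension. The basic theorem is due to Götze and Hipp (1983). See Jensen (1993) for lattice fields, Götze and Künsch (1996) and Lahiri (2010) for bootstrap and Studentized statistics, and Jirak, Wu and Zhao (2020) for the role of the conditional Cramér condition. Our new observation is that, for mixing fields, almost every irregular design produces a condition of this type automatically (Lemma A.4). It is related in spirit to the gain from random weights in sums of independent variables found by Klartag and Sodin (2012).

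Several ingredients are adapted from earlier work:

- The cumulant identity in Lemma A.5 follows Barbour (1986), Rinott and Rotar (2003) and Fang (2019).
- The moment bound in Lemma A.2 is of the type in Doukhan and Louhichi (1999).
- Lemma D.1 carries the face decomposition of Nazarov (2003) and Fang, Koike, Liu and Zhao (2023) beyond third derivatives.
- Extrapolation of bootstrap distributions appears in Bickel and Yahav (1988), and extrapolation across bandwidths in Politis and Romano (1995).
- The cancellation of odd terms for symmetric intervals is classical (Hall, 1988).

Section 2 describes the model and Section 3 the bootstrap. Section 4 states the main results, Section 5 gives examples, and Section 6 concludes. All proofs are in the appendices.

### 1.1. Notation

We write $\|x\|$ for the Euclidean norm and $\|\xi\|_r$ for the $L^r$ norm. For vectors and tensors, $|\cdot|_1$ and $|\cdot|_\infty$ are the entrywise norms, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Inequalities between vectors are coordinatewise. A vector is *$k$-sparse* if it has at most $k$ nonzero entries. The *$K$-sparse eigenvalue* of a matrix $\Gamma$ is the minimum of $\theta'\Gamma\theta$ over $K$-sparse unit vectors. Finally, $\mathcal A$ is the class of products of $p$ intervals.

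## 2. Settings

### 2.1. Sampling design

Let $d\ge1$, $\lambda\ge3$ and $N=\lambda^d$. The sites are $s_i=\lambda Z_i$, where $Z_1,\dots,Z_n$ are i.i.d. with density $f$ on $[0,1]^d$. The field $Y$ is jointly measurable, independent of the sites, and has constant mean $\mu\in\mathbb R^p$. It need not be stationary. We write $P_Z$ for the law of the sites and $P_{\cdot|Z}$ for probability given the sites. Put
$$
S=\sqrt N(\bar Y-\mu),\qquad \Sigma=\operatorname{Cov}_{\cdot|Z}(S),\qquad \bar\Sigma=E_Z\Sigma,\qquad \rho=n/N^2,
$$
where $\bar Y=n^{-1}\sum_iY(s_i)$. In the pure increasing domain case, $n\asymp N$ and $\rho\asymp N^{-1}$. In the mixed increasing domain case, $n/N\to\infty$.

### 2.2. Dependence structure

Fix $\gamma\in(0,1]$. One parameter $\ell\ge\max\{3,\log(npN)\}$ bounds all constants of the model. In typical applications it is a power of $\log(np)$.

**Assumption 2.1.**

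(i) $f\le\ell$ and $N\le\ell n$.

(ii) $\|Y_j(s)-\mu_j\|_r\le\ell r^{1/\gamma}$ for all $j$, $s$ and $r\ge1$.

(iii) For each $h\ge\ell$ there is a jointly measurable field $X^h$, on the probability space of $Y$, such that $E|Y_j(s)-X_j^h(s)|\le e^{-(h/\ell)^\gamma}$ for all $j,s$. Moreover, whenever $T_1,T_2\subset[0,\lambda]^d$ are at distance at least $h$, the strong mixing coefficient between $\sigma(X^h(s):s\in T_1)$ and $\sigma(X^h(s):s\in T_2)$ is at most $e^{-(h/\ell)^\gamma}$.

Suppose $Y$ satisfies the $\beta$-mixing condition of KKS, or its $\alpha$-mixing analogue, with decay $\exp(-ch^\gamma)$ and a polynomial volume factor. Then (iii) holds with $X^h=Y$ once $\ell\ge C(\log N)^{1/\gamma}$. Condition (iii) also covers fields that are well approximated by finitely dependent ones.

## 3. Spatially dependent wild bootstrap

Let $a:[0,\infty)\to\mathbb R$ agree with a polynomial on $[0,1]$, vanish on $[1,\infty)$, and satisfy $a(0)=1$. Assume that $x\mapsto a(\|x\|)$ is positive definite on $\mathbb R^d$. Let $\nu\in\{1,2\}$ be the order of the zero of $1-a$ at the origin. For $d\le3$, examples are $(1-x)_+^2$, with $\nu=1$, and $(1-x)_+^4(1+4x)$, with $\nu=2$ (Wendland, 2005).

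Given a bandwidth $b$, let $W$ be a centered Gaussian field, independent of the data, with covariance $a(\|s-t\|/b)$. For $z\ge1$ put
$$
S^*(z)=\frac{\sqrt N}{n}\sum_{i=1}^n(Y(s_i)-\bar Y)\,W(zs_i).
$$
Under the bootstrap law $P^*$, this vector is centered Gaussian with covariance
$$
\hat\Sigma(z)=\frac N{n^2}\sum_{i,i'}a\Big(\frac{z\|s_i-s_{i'}\|}{b}\Big)(Y(s_i)-\bar Y)(Y(s_{i'})-\bar Y)'.
$$
The SDWB of KKS, which extends the method of Shao (2010), is the case $z=1$. The smoothing bias would vanish at $z=0$, so we extrapolate to that point. For an integer $M\ge1$ set
$$
z_m=1+M^2\sin^2\frac{m\pi}{2M},\qquad w_m=\prod_{j\ne m}\frac{z_j}{z_j-z_m},\qquad 0\le m\le M. \tag{3.1}
$$
For $M=0$ set $z_0=w_0=1$. The weights sum to one, and $\sum_m|w_m|<4$ for every $M$ (Lemma D.2).

With $\hat\sigma_j^2=\hat\Sigma(1)_{jj}$ and $\tau\in(0,1)$, define
$$
\hat F(t)=\sum_{m=0}^Mw_mP^*\big(|S_j^*(z_m)|\le t\hat\sigma_j\text{ for all }j\big),\qquad \hat q=\inf\{t\ge0:\hat F(t)\ge1-\tau\}.
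$$
The joint confidence intervals are
$$
\hat C_{M,b}=\prod_{j=1}^p\big[\bar Y_j\pm N^{-1/2}\hat q\,\hat\sigma_j\big].
$$
For $M=0$ these are the intervals of KKS.

## 4. Main results

Constants $C$ depend only on $d,\gamma,k$, and in Theorem 4.2 also on $a$ and $\tau$.

### 4.1. High-dimensional Edgeworth expansion

Fix an integer $k\ge1$ and put $K=\lceil5(k+2)\log N\rceil$.

**Assumption 4.1.**

(i) $|Ee^{\mathrm i\theta'Y(s)}|\le1-1/\ell$ for every $s$ and every $k$-sparse $\theta$ with $\|\theta\|\ge1$.

(ii) The $K$-sparse eigenvalue of $\bar\Sigma$ is at least $1/\ell$.

For $k=1$, condition (i) is Cramér's condition for each coordinate separately. Condition (ii) permits singular matrices. If $\Pi$ denotes the law of one site, then
$$
\bar\Sigma=\frac Nn\int\operatorname{Cov}(Y(s))\,\Pi(ds)+\frac{N(n-1)}n\operatorname{Cov}\Big(\int Y\,d\Pi\Big). \tag{4.1}
$$
Thus, when $n\asymp N$, (ii) follows from the same condition on $\operatorname{Cov}(Y(s))$. In that case Assumption 4.1 can be checked from the law of a single observation.

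Let $\kappa_r$ be the $r$th cumulant tensor of $S$ given the sites, and let $G\sim N(0,\Sigma)$. Define differential operators $\mathcal P_j$ by the formal identity
$$
\exp\Big(\sum_{r\ge3}\frac{t^{r-2}}{r!}\langle\kappa_r,\nabla^r\rangle\Big)=\sum_{j\ge0}t^j\mathcal P_j,
$$
and set
$$
\Psi_k(A)=\sum_{j=0}^k\mathcal P_j\,P_{\cdot|Z}(G+x\in A)\Big|_{x=0}. \tag{4.2}
$$
For invertible $\Sigma$, this is the usual Edgeworth measure.

**Theorem 4.1 (Edgeworth expansion).** *Suppose that Assumptions 2.1 and 4.1 hold and that $\rho\le\ell^{-C}$. With $P_Z$-probability at least $1-Ce^{-\ell^3/C}$, the derivatives in (4.2) exist, the $j$th term is bounded by $\ell^CN^{-j/2}$, and*
$$
\sup_{A\in\mathcal A}\big|P_{\cdot|Z}(S\in A)-\Psi_k(A)\big|\le\ell^C\rho^{(k+1)/2}.
$$

The exceptional probabilities are summable in $n$. The Borel–Cantelli lemma therefore gives the following corollary. For part (b), apply the theorem with a larger $k$ and discard the extra terms.

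**Corollary 4.1.** *Let $n\to\infty$, and let Assumption 2.1 hold with $\ell=N^{o(1)}$. Then, $P_Z$-almost surely,*
$$
\sup_{A\in\mathcal A}|P_{\cdot|Z}(S\in A)-\Psi_k(A)|\le N^{-(k+1)/2+o(1)}
$$
*in each of the following cases:*

*(a) $n\asymp N$, and Assumption 4.1 holds at order $k$;*

*(b) $n\le N^{2-\varepsilon}$ for some $\varepsilon>0$, and Assumption 4.1 holds at every fixed order.*

The exponent in (a), the randomness of the sites, and the boundary $n=N^2$ are all essential.

**Proposition 4.1 (Sharpness).** *Let $d$ and $k$ be arbitrary, and let $\lambda\to\infty$ through the integers. In each case below there is a field satisfying Assumptions 2.1(ii)–(iii) and 4.1 with $\ell=O(\log N)$, and a constant $c>0$, such that the stated bound holds for every fixed $j$.*

*(a) For uniform random sites with $n=N$, we have $\sup_A|P_{\cdot|Z}(S\in A)-\Psi_j(A)|\ge cN^{-(k+1)/2}$ with probability tending to one.*

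*(b) For uniform random sites with $N^2\ll n\le N^C$, and $p=1$, the error is at least $cN^{-1/2}$ with probability tending to one.*

*(c) For the regular grid of mesh $1/2$, and $p=1$, the error is at least $cN^{-1/2}$ for large $N$.*

### 4.2. Coverage error of the SDWB

**Theorem 4.2 (Coverage error).** *Suppose that Assumptions 2.1 and 4.1 hold with $k=1$. Let $1\le b\le\lambda$ and $0\le M\le\lceil\log N\rceil$. With $P_Z$-probability at least $1-Ce^{-\ell^3/C}$,*
$$
\big|P_{\cdot|Z}(\mu\in\hat C_{M,b})-(1-\tau)\big|\le\ell^C\rho\,b^d+\begin{cases}\ell^Cb^{-\nu},&M=0,\\[2pt] (\ell^C/b)^{M+1},&M\ge1.\end{cases}
$$

**Remark 4.1 (Choice of bandwidth).** Let $n\asymp N$ and $\ell\le(\log N)^{O(1)}$.

For the original SDWB, the two terms balance at $b\asymp N^{1/(d+\nu)}$. The coverage error is then at most $N^{-\nu/(d+\nu)}$ up to logarithms. This bandwidth is larger than the order $N^{1/(d+2\nu)}$ suggested by the mean squared error of $\hat\Sigma(1)$. Sun, Phillips and Jin (2008) found the same effect for scalar Gaussian time series.

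With $M=\lceil\log N\rceil$, the second term is at most $1/N$ as soon as $b\ge e\ell^C$. A polylogarithmic bandwidth therefore gives coverage error $N^{-1}(\log N)^{O(1)}$. The choice $b=\exp(\sqrt{\log N})$ involves no unknown quantity and gives $N^{-1+o(1)}$ in every spatial dimension.

## 5. Examples

The main examples of KKS are Lévy-driven moving averages. Let
$$
Y(s)=\mu+\int g(s-u)\,L(du),
$$
where $L$ is a centered, homogeneous, $\mathbb R^p$-valued Lévy random measure. Let $g$ be a fixed real kernel, not almost everywhere zero. Put $\zeta=L([0,1]^d)$.

**Proposition 5.1.** *Let $f$ be bounded and $n\asymp N$. Suppose that, for some $c>0$ independent of $n$ and $p$:*

- *$|g(u)|\le c^{-1}e^{-c\|u\|}$, and $\|\zeta_j\|_r\le r^{1/\gamma}/c$ for all $j$ and $r\ge1$;*
- *$|Ee^{\mathrm i\theta'\zeta}|\le1-c$ for all $k$-sparse $\theta$ with $\|\theta\|\ge1$;*
- *the $K$-sparse eigenvalue of $\operatorname{Cov}\zeta$ is at least $c$.*

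*Then Assumptions 2.1 and 4.1 hold with $\ell=O(\log(np))$.*

This covers, for every $k$, the compound Poisson CAR(1) field used in the simulations of KKS.

## 6. Conclusion

Random sampling sites supply the smoothness that an Edgeworth expansion needs, up to the boundary $n=N^2$. This yields expansions of every order in high dimension and, for $n\asymp N$, joint confidence intervals with coverage error $N^{-1}$ up to logarithms.

Our tail, mixing-rate and covariance conditions are stronger than those in the first-order theory of KKS. We have not optimized the powers of $\ell$. Theorem 4.2 is an upper bound for symmetric intervals and does not account for Monte Carlo error. Polynomial mixing rates and skewness corrections for one-sided intervals are not treated here.

---

## Appendix A. Proof of Theorem 4.1

### A.1. Preliminaries

Take $\mu=0$. All assumptions weaken as $\ell$ grows, so we may suppose that $\ell$ exceeds any given constant. We use the following conventions.

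- $\Lambda$ denotes a quantity of the form $\ell^C$ that may change from line to line. Subscripted versions are fixed.
- $\mathfrak n$ denotes a *negligible* quantity, meaning one bounded by $Ce^{-\ell^3/C}$. Negligibility survives multiplication by $e^{C\ell^2}$ and taking fixed positive powers.
- An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

We may assume $\rho\le1/\Lambda$, and hence $N\ge\Lambda$, for any prescribed $\Lambda$. A bound $\|\xi\|_r\le(\ell r)^C\sigma$ for all $r$ implies $|\xi|\le\Lambda\sigma$ w.o.p., by Markov's inequality with $r=\ell^3$. Except where $P_Z$ or $E_Z$ appears, the sites are fixed.

Consider a centered array $(\zeta_u)_{u\in I}$ in $\mathbb R^{p'}$, with $I\subset\mathbb Z^d$ and $\log(p'|I|)\le C\ell$. Call it *regular* if:

**(R1)** $\|\zeta_{u,j}\|_r\le(\ell r)^C$ for all $r\ge1$.

**(R2)** $|\operatorname{Cov}(g_1(\zeta_{I_1}),g_2(\zeta_{I_2}))|\le\exp(-h^{1/C})$ whenever $\operatorname{dist}(I_1,I_2)\ge h\ge\Lambda$, and $g_1,g_2$ are bounded by one and 1-Lipschitz for $|\cdot|_\infty$.

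For $b\ge1$, write $B_u=b(u+[0,1)^d)$.

**Lemma A.1.** *Suppose each coordinate of $\zeta_u$ is a polynomial of degree at most two in $\{Y_j(s_i):\operatorname{dist}(s_i,B_u)\le b\}$, whose coefficients have absolute sum at most $e^{C\ell}$. Then (R2) holds. Moreover,*
$$
|\operatorname{Cov}(Y(s),Y(t))|_\infty\le\exp(-\|s-t\|^{1/C})\quad\text{for }\|s-t\|\ge\Lambda. \tag{A.1}
$$

*Proof.* Index sets at distance $h\ge\Lambda$ involve sites at distance at least $h/2$. Let $x=h^{\gamma/2}$. Outside an event of probability $Cnp\ell e^{-x}$, we have $|Y_j(s_i)|\le e^x$ and $|Y_j(s_i)-X_j^{h/2}(s_i)|\le e^{-3x}$ for all $i,j$. On that event, replacing $Y$ by $X^{h/2}$ changes $g_1$ and $g_2$ by at most $e^{C\ell-2x}$. After the replacement, their covariance is at most four times the mixing coefficient. This proves (R2).

For (A.1), take $h=\|s-t\|$ and clip both variables at $e^{x/4}$. This changes the covariance by at most $\Lambda e^{-x/4}$. Then apply the same argument to the clipped variables. ∎

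**Lemma A.2.** *For a regular array and $I_0\subset I$,*
$$
\Big\|\sum_{u\in I_0}\zeta_{u,j}\Big\|_r\le(\ell r)^C|I_0|^{1/2}\quad\text{for all }r\ge1.
$$

*Proof.* Take $r$ even and expand the $r$th moment over $r$-tuples of indices. Put $B=|I_0|^r$ and $h=(\ell r)^{C'}$, with $C'$ large.

Consider a tuple in which some index is farther than $h$ from all the others. Clipping a factor at level $B$ changes it by at most $(\ell r)^C/B$ in $L^r$. By (R2), the covariance of the isolated clipped factor with the product of the rest is at most $rB^r\exp(-h^{1/C})\le1/B$. The tuple therefore contributes at most $(\ell r)^{Cr}/B$, and there are at most $B$ tuples.

In any other tuple, join the indices at distance at most $h$. The resulting graph has at most $r/2$ components. Counting rooted spanning forests, there are at most $r^r|I_0|^{r/2}(2h+1)^{dr}$ such tuples. Each contributes at most $(\ell r)^{Cr}$. ∎

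**Lemma A.3.** *With overwhelming $P_Z$-probability, every lattice unit cube contains at most $\ell^4n/N$ sites, and $|\Sigma-\bar\Sigma|_\infty\le\Lambda n^{-1/2}$.*

*Proof.* The counts are binomial with mean at most $\ell n/N$, and $\ell n/N\ge1$. The first claim follows from Chernoff's bound.

Let $g(s,t)$ be an entry of $\operatorname{Cov}(Y(s),Y(t))+\operatorname{Cov}(Y(t),Y(s))$, and put $\bar g(s)=\int g(s,t)\Pi(dt)$. By (A.1), $|\bar g|\le\Lambda/N$. Write
$$
\sum_{i<i'}g(s_i,s_{i'})=\sum_{i'}\sum_{i<i'}\{g(s_i,s_{i'})-\bar g(s_i)\}+\sum_i(n-i)\bar g(s_i).
$$
The first sum is a martingale in $i'$. Its increments are at most $\Lambda n/N$ until the count bound first fails. The second sum has independent terms of the same size. By the Azuma–Hoeffding inequality, applied to the stopped martingale and to the second sum, the fluctuation is at most $\Lambda n^{3/2}/N$ w.o.p. The diagonal terms fluctuate by at most $\Lambda\sqrt n$. Multiply by $N/n^2$ and take a union bound over entries. ∎

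From now on, fixed sites are assumed to satisfy Lemma A.3. The $K$-sparse eigenvalue of $\Sigma$ is then at least $1/(2\ell)$. Sums over unit cubes, multiplied by $N/n$, form regular arrays. By Lemma A.2, for complex $|c_i|\le1$ and a cube $Q$ of side $h\ge1$,
$$
\Big\|\frac Nn\sum_{s_i\in Q}c_iY_j(s_i)\Big\|_r\le(\ell r)^Ch^{d/2}. \tag{A.2}
$$
In particular, $|\Sigma|_\infty\le\Lambda$.

### A.2. Smoothing by the sampling design

**Lemma A.4.** *There is $\Lambda_0$ such that the following holds for each $r\in[\Lambda_0,\lambda]$. There are a cube $Q'$ of side $3r$ and a field $X$, neither depending on the sites, with $\sup_{s,j}E|Y_j(s)-X_j(s)|\le\mathfrak n$. With $\mathcal G=\sigma(X(s):s\in[0,\lambda]^d\setminus Q')$, they satisfy*
$$
E_ZE_{\cdot|Z}\Big|E_{\cdot|Z}\big[e^{\mathrm i\theta'\sum_iX(s_i)}\mid\mathcal G\big]\Big|^2\le\exp\Big(-\frac{nr^d}{CN\ell}\min\{\|\theta\|^2,1\}\Big)+\mathfrak n \tag{A.3}
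$$
*for all $k$-sparse $\theta$ with $0<\|\theta\|\le e^{\ell^2}$.*

*Proof.* Put $n_0=\lceil\ell^4\rceil$, $h=\ell(2n_0)^{1/\gamma}$ and $X=X^h$. Both errors in Assumption 2.1(iii) are then at most $e^{-2n_0}$.

By the pigeonhole principle, some cube $Q$ of side $r$ has $\Pi(Q)\ge(r/2\lambda)^d$. Let $Q'$ be the concentric cube of side $3r$. The conditional law $\Pi_Q$ of a site given that it lies in $Q$ has density at most $2^d\ell r^{-d}$. Choose $\Lambda_0\ge h$ so large that
$$
2n_0(2h)^d\,2^d\ell r^{-d}\le1/200. \tag{A.4}
$$

*Step 1 (Two copies of the field).* Regard $\phi(s)=e^{\mathrm i\theta'X(s)}$ as a random element of the separable space $L^2(\Pi)$. Let $\tilde\phi$ be a conditionally independent copy given $\mathcal G$, and put $\psi=\phi\overline{\tilde\phi}$. The left side of (A.3) equals
$$
E\big\|E[\phi^{\otimes n}\mid\mathcal G]\big\|^2_{L^2(\Pi^{\otimes n})}=E\Big(\int\psi\,d\Pi\Big)^n.
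$$
For a function $\psi$ of modulus one, define
$$
D(\psi)=1-\Big|\int\psi\,d\Pi_Q\Big|^2=\frac12\iint|\psi(s)-\psi(t)|^2\,\Pi_Q(ds)\Pi_Q(dt).
$$
Splitting the integral over $Q$ and its complement gives
$$
\Big|\int\psi\,d\Pi\Big|\le\exp\{-\Pi(Q)D(\psi)/2\}.
$$
Let $j=\lceil1/\|\theta\|\rceil$. Since $|\psi(s)^j-\psi(t)^j|\le j|\psi(s)-\psi(t)|$,
$$
D(\psi)\ge j^{-2}D(\psi^j)\ge\tfrac14\min\{\|\theta\|^2,1\}\,D(\psi^j).
$$
It therefore suffices to show that $D(\psi^j)\ge1/(8\ell)$ w.o.p.

*Step 2 (Isolated test points).* For $t=(t_1,\dots,t_{2n_0})$, put $F_t=\prod_{i\le n_0}\phi(t_i)^j\,\overline{\phi(t_{n_0+i})}^{\,j}$. As in Step 1,
$$
E\{1-D(\psi^j)\}^{n_0}=\int E\big|E[F_t\mid\mathcal G]\big|^2\,\Pi_Q^{\otimes2n_0}(dt).
$$
The cube $Q$ is at distance $r\ge h$ from the complement of $Q'$. By mixing, the integrand is at most $|EF_t|^2+16e^{-2n_0}$.

By (A.4), the number of points lying within $h$ of an earlier point is stochastically dominated by $\operatorname{Bin}(2n_0,1/200)$. The same holds with "later" in place of "earlier". Each count reaches $n_0/2$ with probability at most $4^{n_0}200^{-n_0/2}\le e^{-n_0}$. Hence, outside a set of $t$ of measure $2e^{-n_0}$, at least $n_0$ points are farther than $h$ from all others.

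Since $1\le\|j\theta\|\le e^{\ell^2}$, Assumption 4.1(i) and the choice of $h$ give $|E\phi(s)^j|\le1-1/(2\ell)$. Removing $n_0$ isolated factors one at a time by mixing, we obtain
$$
|EF_t|\le e^{-n_0/(2\ell)}+16n_0e^{-2n_0}.
$$
Thus $E\{1-D(\psi^j)\}^{n_0}\le Ce^{-n_0/(2\ell)}$. By Markov's inequality,
$$
P\{D(\psi^j)<1/(8\ell)\}\le Ce^{-n_0/(4\ell)},
$$
which is negligible. ∎

### A.3. Expansion for smoothed rectangles

To allow random endpoints later, we work in $\mathbb R^{2p}$. Write $y=(y^-,y^+)$ and $\iota x=(x,x)$. Define
$$
\chi(y)=\prod_{j=1}^p\big(1\{y_j^+\le0\}-1\{y_j^-\le0\}\big),\qquad \Phi_\Gamma(y)=E\chi(y+\iota G_\Gamma),\quad G_\Gamma\sim N(0,\Gamma).
$$
If $x^-\le x^+$ and $y=-(x^-,x^+)$, then $\chi(y+\iota x)=1\{x^-<x\le x^+\}$.

Suppose $\Gamma$ has diagonal at most $\Lambda\sigma^2$ and $K$-sparse eigenvalue at least $\sigma^2/\Lambda$. By Lemma D.1 and scaling,
$$
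\sup_y|\nabla^r\Phi_\Gamma(y)|_1\le(\Lambda/\sigma)^r,\qquad1\le r<K. \tag{A.5}
$$
Along a smooth path of such matrices, the heat equation reads
$$
\partial_z\Phi_{\Gamma(z)}=\tfrac12\langle\iota\,\partial_z\Gamma(z)\,\iota',\nabla^2\Phi_{\Gamma(z)}\rangle. \tag{A.6}
$$
For singular matrices, this follows by adding $\varepsilon I$ and letting $\varepsilon\to0$.

For a function $g$, let $[g]_0=\sup|g|$, and let $[g]_r$ be the supremum of $|\partial_{e_1}\cdots\partial_{e_r}g|$ over all points and all $|e_i|_\infty\le1$. For a tensor $T$, let $\|T\|_*$ be the infimum of $\sum\prod_i|e_i|_\infty$ over representations $T=\sum e_1\otimes\cdots\otimes e_r$. Then
$$
|\langle T,\nabla^rg\rangle|\le\|T\|_*[g]_r,\qquad[g]_r\le\sup|\nabla^rg|_1,\qquad\|T\|_*\le|T|_1.
$$

**Lemma A.5.** *Let $(\zeta_u)$ be regular, with $|\zeta_u|_\infty\le\Lambda$ and $|I|\le CH$, where $1\le H\le N$. Put $V=H^{-1/2}\sum_u\zeta_u$, and let $2\le R\le C\ell$. There are symmetric tensors $c_2,\dots,c_R$ with $\|c_r\|_*\le H(\Lambda H^{-1/2})^r$ such that, for all $g\in C^{R+1}$,*
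$$
\Big|E[V'\nabla g(V)]-\sum_{r=2}^R\langle c_r,E\nabla^rg(V)\rangle\Big|\le H(\Lambda H^{-1/2})^{R+1}[g]_{R+1}+\mathfrak n\max_{1\le r\le R+1}[g]_r.
$$
*The seminorms may be computed on $\{|x|_\infty\le\Lambda\sqrt H\}$. For each fixed $r$, the difference $c_r-\kappa_r(V)/(r-1)!$ is negligible.*

*Proof.* Put $x_u=\zeta_u/\sqrt H$, so that $|x_u|_\infty\le\beta:=\Lambda H^{-1/2}$. Choose $h\le\Lambda$ so that the bound in (R2) is $e^{-\ell^3}$, and put $D=R(2h+1)^d$.

A *term of order $r$* is an expression $E\langle T,\nabla^rg(V)\rangle$, where the tensor $T$ is a polynomial in $(x_u)_{u\in I_0}$ and $|I_0|\le r$. We start from the terms $E\langle x_u,\nabla g(V)\rangle$.

Given a term, put $\bar T=T-ET$. Let $\Delta$ be the sum of the at most $D$ vectors $x_u$ with $u$ within distance $h$ of $I_0$. Taylor expansion around $V$ gives
$$
\begin{aligned}
E\langle T,\nabla^rg(V)\rangle={}&\langle ET,E\nabla^rg(V)\rangle+E\langle\bar T,\nabla^rg(V-\Delta)\rangle\\
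&+\sum_{i=1}^{R-r}\frac{(-1)^{i+1}}{i!}E\langle\bar T\otimes\Delta^{\otimes i},\nabla^{r+i}g(V)\rangle+\mathrm{rem},
\end{aligned}
$$
where $|\mathrm{rem}|\le2\sup\|T\|_*\,(D\beta)^{R+1-r}[g]_{R+1}$. Expanding $\Delta^{\otimes i}$ produces at most $D^i$ terms of order $r+i$, to which we apply the same step. Let $c_r$ be the symmetrized sum of the tensors $ET$ over all terms of order $r$. Note that $c_1=0$.

Let $m_r$ be the total of $\sup\|T\|_*$ over terms of order $r$. Then
$$
m_1\le|I|\beta,\qquad m_r\le2\sum_{r'<r}m_{r'}(D\beta)^{r-r'},
$$
so $m_r\le|I|\beta(3D\beta)^{r-1}$. The coefficient of $[g]_{R+1}$ in the total Taylor remainder obeys the same bound with $r=R+1$.

Each $E\langle\bar T,\nabla^rg(V-\Delta)\rangle$ is a sum of $(p')^r$ covariances covered by (R2). The number of terms, and the bounds and Lipschitz constants of the entries of $T$, are at most $e^{C\ell^2}$. These covariances therefore total at most $\mathfrak n\max_r[g]_r$.

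Finally, differentiating the moment generating function shows that, for polynomials $g$,
$$
E[V'\nabla g(V)]=\sum_r\frac{\langle\kappa_r(V),E\nabla^rg(V)\rangle}{(r-1)!}.
$$
Compare the two identities on monomials of degree $r$, and use induction on $r$. ∎

Any regular array can be clipped at a level $\Lambda$ and recentered. The new array is regular, and its sum differs negligibly from the original in each fixed $L^r$. Hence, without the boundedness assumption,
$$
\|\kappa_r(V)\|_*\le\Lambda H^{1-r/2}\quad\text{for each fixed }r\ge2. \tag{A.7}
$$

Define $\mathcal P_j^V$ as the coefficient of $t^j$ in
$$
\exp\Big(\frac t2\langle\operatorname{Cov}V-\iota\Sigma\iota',\nabla^2\rangle+\sum_{r\ge3}\frac{t^{r-2}}{r!}\langle\kappa_r(V),\nabla^r\rangle\Big).
$$

**Proposition A.1.** *Let $V=H^{-1/2}\sum_u\zeta_u$ for a regular array in $\mathbb R^{2p}$, with $|I|\le CH$ and $H\le N$. Suppose $\|\operatorname{Cov}V-\iota\Sigma\iota'\|_*\le\Lambda H^{-1/2}$. There is $\Lambda_1$ such that, for $\Lambda_1^2/H\le v\le1$,*
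$$
\sup_y\Big|E\Phi_{vI}(y+V)-\sum_{j=0}^k\mathcal P_j^V\Phi_{\Sigma+vI}(y)\Big|\le\Lambda H^{-(k+1)/2}.
$$

*Proof.* By clipping, we may assume $|\zeta_u|_\infty\le\Lambda$. Put $R=\lceil(k+2)\log H\rceil$, so that $R+1+3k<K$. No $\Lambda$ below depends on $\Lambda_1$, which we choose last.

*Step 1 (An approximate evolution equation).* For $u\in[0,1]$, set
$$
\sigma_u^2=v+1-u^2,\qquad\Gamma_u=vI+(1-u^2)\Sigma,\qquad F_u(y)=E\Phi_{\Gamma_u}(y+uV).
$$
Apply Lemma A.5 to $g(x)=u^{-1}\Phi_{\Gamma_u}(y+ux)$, and use (A.6). This gives
$$
\partial_uF_u=\mathcal L_uF_u+O(H^{-k-1}),\qquad\mathcal L_u=\sum_{r=2}^Ru^{r-1}\langle c_r,\nabla^r\rangle-u\langle\iota\Sigma\iota',\nabla^2\rangle.
$$
Indeed, by (A.5) the error is at most $H\{\Lambda/(\sigma_u\sqrt H)\}^{R+1}+\mathfrak n\le He^{-R}+\mathfrak n$ when $\Lambda_1$ is large. At negligible cost, we may take $c_r=\kappa_r(V)/(r-1)!$ for $r\le k+2$.

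*Step 2 (The formal solution).* For $1\le i\le R-2$, let
$$
\mathcal K_i(u)=\frac{u^{i+2}}{i+2}\langle c_{i+2},\nabla^{i+2}\rangle+1\{i=1\}\frac{u^2}2\langle c_2-\iota\Sigma\iota',\nabla^2\rangle.
$$
Then $\mathcal L_u=\sum_i\partial_u\mathcal K_i$. Let $\mathcal P_j(u)$ be the coefficient of $t^j$ in $\exp(\sum_it^i\mathcal K_i(u))$, and put $\Theta_u=\sum_{j\le k}\mathcal P_j(u)F_0$.

Since $\partial_u\mathcal P_j=\sum_{i\le j}(\partial_u\mathcal K_i)\mathcal P_{j-i}$,
$$
\mathcal L_u\Theta_u-\partial_u\Theta_u=\sum_{j\le k}\ \sum_{k-j<i\le R-2}(\partial_u\mathcal K_i)\mathcal P_j(u)F_0.
$$
By (A.5), the $(i,j)$ term is at most $(\Lambda H^{-1/2})^{i+j}$. The sum is therefore at most $\Lambda H^{-(k+1)/2}$. Thus $D_u=F_u-\Theta_u$ satisfies
$$
D_0=0,\qquad\partial_uD_u=\mathcal L_uD_u+O(\Lambda H^{-(k+1)/2}).
$$

*Step 3 (Stability).* By (A.5), $[D_u]_{R+1}\le(\Lambda/\sigma_u)^{R+1}$. Lemma D.3 then gives
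$$
[D_u]_r\le(\Lambda/\sigma_u)^r([D_u]_0+e^{-R}),\qquad1\le r\le R.
$$
Combining this with the bounds on $c_r$ and on $c_2-\iota\Sigma\iota'$, and summing a geometric series,
$$
[\mathcal L_uD_u]_0\le\Lambda H^{-1/2}\sigma_u^{-3}([D_u]_0+e^{-R}).
$$
Now $\int_0^1\sigma_u^{-3}du\le2v^{-1/2}\le2\sqrt H/\Lambda_1$. For large $\Lambda_1$, Gronwall's inequality yields $[D_1]_0\le\Lambda H^{-(k+1)/2}$. Since $\mathcal P_j(1)=\mathcal P_j^V$, this is the claim. ∎

### A.4. Removing the smoothing

In this subsection, rectangles have the form $A=(x^-,x^+]$ with finite endpoints. Let $U\sim N(0,I_p)$ be independent of everything else.

Let $\mathcal W(A,\epsilon)$ be the set of $x\in[x^--\epsilon,x^++\epsilon]$ for which at least $k+1$ coordinates $x_j$ lie within $\epsilon$ of $\{x_j^-,x_j^+\}$.

**Lemma A.6.** *If $\epsilon\ge\ell^2\Lambda_1N^{-1/2}$, then $P(S\in\mathcal W(A,\epsilon))\le\Lambda\epsilon^{k+1}$.*

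*Proof.* Put $v=\Lambda_1^2/N$ and $S'=S+\sqrt vU$. Let
$$
O_j=(x_j^--2\epsilon,x_j^++2\epsilon],\qquad I_j=(x_j^-+2\epsilon,x_j^+-2\epsilon].
$$
If the endpoints of $I_j$ cross, place both at their midpoint. On the event in question, w.o.p., $S'\in\prod_jO_j$ and $S_j'\notin I_j$ for at least $k+1$ indices.

Color the coordinates independently and uniformly with $k+1$ colors. Any given $k+1$ indices receive distinct colors with probability at least $e^{-k-1}$. It therefore suffices to bound, for each partition $J_0,\dots,J_k$ of the coordinates,
$$
E\prod_{i=0}^k\Big(\prod_{j\in J_i}1\{S_j'\in O_j\}-\prod_{j\in J_i}1\{S_j'\in I_j\}\Big).
$$
This is a $(k+1)$-fold mixed difference of $y\mapsto E\Phi_{vI}(y+\iota S)$, with increments of sup norm at most $4\epsilon$. Apply Proposition A.1 with $H=N$ and $V=\iota S$. By (A.5) and (A.7), the expansion has $[\,\cdot\,]_{k+1}\le\Lambda$. The difference is thus at most $\Lambda\epsilon^{k+1}+\Lambda N^{-(k+1)/2}$. ∎

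Fix $b\ge1$ with $\rho_b:=\rho b^d\le1/\Lambda$. Put $H=N/b^d$, so that $1/H\le\ell\rho_b$. Let $z_m^*,w_m^*$ be given by (3.1) with $M_*=\lceil\ell^3\rceil$ in place of $M$, and set
$$
\eta=N^{-k-1},\qquad\delta=\Lambda_1H^{-1/2},\qquad v_m=\eta^2+z_m^*\delta^2,\qquad\Xi=(2M_*\delta)^{-1}.
$$
Choose $r$ with $r^d=\Lambda_2b^dn/N$. Take $\Lambda_2$ so large that $r\ge\Lambda_0b$ and
$$
\min\{\Xi^2r^d/n,\ nr^d/N\}\ge\ell^4.
$$
Since $r^d/N=\Lambda_2\rho_b$, we have $r\le\lambda$. Take $Q'$, $X$ and $\mathcal G$ from Lemma A.4, and put $S^X=\sqrt Nn^{-1}\sum_iX(s_i)$.

Apply (A.3) with $\theta=\xi\sqrt N/n$, integrate over $\xi$, and use the Cauchy–Schwarz and Markov inequalities. With overwhelming $P_Z$-probability,
$$
\sum_{1\le|J|\le k}\ \int_{\xi\in\mathbb R^J,\ \Xi\le\|\xi\|\le\ell^2/\eta}E\big|E[e^{\mathrm i\xi'S_J^X}\mid\mathcal G]\big|\,d\xi\le\mathfrak n. \tag{A.8}
$$
We assume from now on that the sites satisfy (A.8). This condition does not involve any rectangle, which is why the final bound is uniform over $\mathcal A$.

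**Lemma A.7.** *Let $A$ be a $\mathcal G$-measurable rectangle whose endpoints are w.o.p. within $\Lambda\sqrt{\rho_b}$ of those of a nonrandom rectangle $A_0$. Then*
$$
\Big|P(S+\eta U\in A)-\sum_mw_m^*P(S+\sqrt{v_m}\,U\in A)\Big|\le\Lambda\rho_b^{(k+1)/2}.
$$

*Proof.* Replacing $S$ by $S^X$ changes each probability by at most $E\|S-S^X\|/\eta$, which is negligible. Let
$$
S^o=\frac{\sqrt N}n\sum_{s_i\notin Q'}X(s_i),
$$
which is $\mathcal G$-measurable. By (A.2), there is $\epsilon=\Lambda\sqrt{\rho_b}\le1/2$ such that, w.o.p., the points $S$, $S^X+\eta U$ and $S^X+\sqrt{v_m}U$ are all at sup distance less than $\epsilon$ from $S^o$.

Let $J$ be the set of $j$ for which $S_j^o$ is within $\epsilon$ of an endpoint of the $j$th side $A_j$ of $A$. Put $A_J'=\prod_{j\in J}(A_j\cap[S_j^o\pm\epsilon])$. For $|x-S^o|_\infty<\epsilon$,
$$
1_A(x)=1\{S_j^o\in A_j\text{ for all }j\notin J\}\cdot1\{x_J\in A_J'\}.
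$$
The first factor, the set $J$ and the set $A_J'$ are $\mathcal G$-measurable, and $A_J'$ has volume at most one.

If $|J|>k$ and the first factor is one, then w.o.p. $S\in\mathcal W(A_0,\Lambda\sqrt{\rho_b})$. By Lemma A.6 and $\sum|w_m^*|<4$, this case contributes at most $\Lambda\rho_b^{(k+1)/2}$.

The case $J=\emptyset$ contributes nothing, because $\sum w_m^*=1$. For $1\le|J|\le k$, condition on $\mathcal G$ and use Fourier inversion in $\mathbb R^J$. The total contribution is at most
$$
\sum_{1\le|J|\le k}\int_{\mathbb R^J}E\big|E[e^{\mathrm i\xi'S_J^X}\mid\mathcal G]\big|\,\Big|1-\sum_mw_m^*e^{-z_m^*\delta^2\|\xi\|^2/2}\Big|\,e^{-\eta^2\|\xi\|^2/2}\,d\xi.
$$
For $\|\xi\|\le\Xi$, Lemma D.2 bounds the middle factor by $4/(M_*+1)!$. The range $\Xi\le\|\xi\|\le\ell^2/\eta$ is covered by (A.8). Beyond it, the Gaussian factor has integral at most $C\eta^{-k}e^{-\ell^4/4}$. All three contributions are negligible. ∎

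### A.5. Proof of Theorem 4.1

Take $b=1$ and $V=\iota S$. For $A=(x^-,x^+]$ and $y=-(x^-,x^+)$, let
$$
\psi(v)=\sum_{j\le k}\mathcal P_j^V\Phi_{\Sigma+vI}(y).
$$
Then $\psi(0)=\Psi_k(A)$. By (A.5) and (A.7), the $j$th term is at most $\Lambda N^{-j/2}$, and $\Psi_k(A)$ is $\Lambda$-Lipschitz in the endpoints for $|\cdot|_\infty$. By (A.6), the first $k+1$ derivatives of $\psi$ are bounded by $\Lambda$.

Lemma A.7 and Proposition A.1 give
$$
P(S+\eta U\in A)=\sum_mw_m^*\psi(v_m)+O(\Lambda\rho^{(k+1)/2}).
$$
Expand $\psi$ to degree $k$ around $\eta^2$. By Lemma D.2, the sum equals
$$
\psi(\eta^2)+O(\Lambda\delta^{2k+2})=\Psi_k(A)+O(\Lambda N^{-k-1}).
$$

Since $|\eta U|_\infty<\eta\ell^2$ w.o.p., we can sandwich $P(S\in A)$ between the smoothed probabilities of the rectangles enlarged and shrunk by $\eta\ell^2$. Sides that are too short to shrink are collapsed to their midpoints. The Lipschitz bound then proves the theorem for these rectangles.

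The indicator of any $A\in\mathcal A$ is a pointwise limit of indicators of such rectangles. By (A.5) and the Arzelà–Ascoli theorem, the derivatives in (4.2) exist and converge. This completes the proof. ∎

## Appendix B. Proof of Theorem 4.2

We may assume $b\ge\Lambda$ and $\rho_b\le1/\Lambda$ for any prescribed $\Lambda$, since otherwise the bound is trivial. We use the notation of Appendix A with $k=1$, and write
$$
\Phi_\Gamma[x]=\Phi_\Gamma((x,-x))=P(-x\le G_\Gamma\le x),\qquad x\ge0.
$$
Let $\beta=\Lambda b^{-\nu}$ if $M=0$, and $\beta=(\Lambda/b)^{M+1}$ otherwise.

*Step 1 (Covariance estimators).* Let $\tilde\Sigma(z)$ be $\hat\Sigma(z)$ with $\bar Y$ replaced by zero. Put
$$
\Sigma(z)=E\tilde\Sigma(z),\qquad\Delta_m=\tilde\Sigma(z_m)-\Sigma(z_m).
$$
The matrices $\Sigma(z)$ are positive semidefinite for $z\ge0$, and $\Sigma(0)=\Sigma$. Define
$$
\xi_u=\frac N{nb^{d/2}}\sum_{s_i\in B_u}Y(s_i),\qquad T_{u,m}=\frac{N^2}{n^2b^d}\sum_{s_i\in B_u}\sum_{i'}a\Big(\frac{z_m\|s_i-s_{i'}\|}b\Big)Y(s_i)Y(s_{i'})'.
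$$
Then $S=H^{-1/2}\sum_u\xi_u$ and $\Delta_m=H^{-1}\sum_u(T_{u,m}-ET_{u,m})$, with at most $CH$ blocks.

In $T_{u,m}$ we may restrict $s_{i'}$ to $B_u$ and its neighbors. By Bochner's theorem, the kernel is an average of functions $e^{\mathrm i\omega'(s_i-s_{i'})}$. Each entry of $T_{u,m}$ is therefore an average of products of two sums of the form (A.2), divided by $b^d$. This gives (R1), and Lemma A.1 gives (R2). Hence $\big(\xi_u,(T_{u,m}-ET_{u,m})_m\big)$ is a regular array.

Next let $\omega_i=(N/n)\sum_{i'}a(z_m\|s_i-s_{i'}\|/b)$, so that $|\omega_i|\le\Lambda b^d$. With $\tilde Y=n^{-1}\sum_i\omega_iY(s_i)$ and $\bar\omega=n^{-1}\sum_i\omega_i$,
$$
\hat\Sigma(z_m)-\tilde\Sigma(z_m)=\bar\omega\bar Y\bar Y'-\bar Y\tilde Y'-\tilde Y\bar Y'.
$$
By (A.1), Lemma A.2 and (A.2), respectively, we have w.o.p.
$$
|\Sigma(z_m)-\Sigma|_\infty\le\Lambda b^{-\nu},\qquad|\Delta_m|_\infty\le\Lambda H^{-1/2},\qquad|\hat\Sigma(z_m)-\tilde\Sigma(z_m)|_\infty\le\Lambda/H. \tag{B.1}
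$$
In particular, (A.5) holds with $\sigma=1$ on the convex hull of $\Sigma$, the $\Sigma(z_m)$ and the $\hat\Sigma(z_m)$. It does not matter that $\hat\Sigma(z_m)$ is singular when $p\ge n$.

*Step 2 (Bias).* We claim that
$$
\sup_x\Big|\sum_mw_m\Phi_{\Sigma(z_m)}[x]-\Phi_\Sigma[x]\Big|\le\beta+\mathfrak n. \tag{B.2}
$$
For $M=0$, this follows from (A.6) and (B.1).

For $M\ge1$, replace $a$ in the definition of $\Sigma(z)$ by its polynomial extension. For $0\le z\le1+M^2$, this affects only pairs of sites at distance greater than $b/(1+M^2)$. By (A.1), the change is negligible. Adding a negligible multiple of $I$, we obtain a positive definite polynomial path $\Gamma(z)$ with
$$
|\Gamma(z)-\Sigma(z)|_\infty\le\mathfrak n,\qquad|\partial_z^i\Gamma(z)|_\infty\le(\Lambda/b)^i\quad(i\ge1).
$$
Differentiate $\Phi_{\Gamma(z)}$ a total of $M+1$ times using (A.6). There is one term for each partition of $M+1$ points, hence at most $(M+1)^{M+1}$ terms. Each involves at most $2M+2<K$ spatial derivatives. By (A.5),
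$$
|\partial_z^{M+1}\Phi_{\Gamma(z)}|\le(\Lambda/b)^{M+1},
$$
and Lemma D.2 gives (B.2).

*Step 3 (Linearizing the critical value).* Let $\sigma_j^2=\Sigma(1)_{jj}$ and $F(t)=\Phi_\Sigma[t\sigma]$, and define $q$ by $F(q)=1-\tau$. By (A.5), $|F'|+|F''|\le\Lambda$.

The variable $\max_j|G_j|/\sigma_j$ is a $\Lambda$-Lipschitz function of a standard Gaussian vector. By the Gaussian isoperimetric inequality, $F'\ge1/\Lambda$ on the interval where $(1-\tau)/2\le F\le1-\tau/2$. This interval lies in $[1/\Lambda,\Lambda]$.

By (B.1), w.o.p.,
$$
\hat\sigma_j=\sigma_j+\frac{\Delta_{0,jj}}{2\sigma_j}+O(\Lambda/H).
$$
By (A.5) and (A.6), the map $(\Gamma,x)\mapsto\Phi_\Gamma[x]$ has first and second derivatives of entrywise absolute sum at most $\Lambda$. Taylor's theorem and (B.2) give, w.o.p. and uniformly in $0\le t\le\Lambda$,
$$
\hat F(t)=F(t)+\mathcal D_t(\Delta)+O(\Lambda/H+\beta). \tag{B.3}
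$$
Here $\mathcal D_t$ is a nonrandom linear functional of $\Delta=(\Delta_m)_m$. Its coefficients and their $t$-derivatives have absolute sum at most $\Lambda$.

The function $\hat F$ is continuous. By (B.3), its first crossing of $1-\tau$ satisfies
$$
\hat F(\hat q)=1-\tau,\qquad|\hat q-q|\le\Lambda(H^{-1/2}+\beta).
$$
Substituting $t=\hat q$ in (B.3) gives $\hat q-q=-\mathcal D_q(\Delta)/F'(q)+O(\Lambda/H+\Lambda\beta)$. Consequently, w.o.p.,
$$
\hat q\hat\sigma_j=q\sigma_j+L_j+O(\Lambda/H+\Lambda\beta),\qquad L_j=\frac{q\Delta_{0,jj}}{2\sigma_j}-\frac{\sigma_j\mathcal D_q(\Delta)}{F'(q)}. \tag{B.4}
$$
By Step 1, $(S,\sqrt HL)$ is the normalized sum of a regular array. In particular, $|L|_\infty\le\Lambda H^{-1/2}$, both w.o.p. and in each fixed $L^r$.

*Step 4 (Cancellation of the first-order term).* Put $\tilde L=(L,-L)$ and $V=\iota S+\tilde L$. This is again the normalized sum of a regular array, and
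$$
\|\operatorname{Cov}V-\iota\Sigma\iota'\|_*\le2E|S|_\infty|L|_\infty+E|L|_\infty^2\le\Lambda H^{-1/2}.
$$
So Proposition A.1 applies. We take the constant $\Lambda_1$ in Section A.4 large enough for this array as well; it does not depend on the sites.

Let $y=(x,-x)$. Whenever $x+L\ge0$,
$$
\chi(y+V+\sqrt v\,\iota U)=1\{-x-L<S+\sqrt vU\le x+L\}.
$$
The linear map $(y^-,y^+)\mapsto(-y^+,-y^-)$ leaves $\Phi_\Gamma$ invariant, fixes $y$ and $\tilde L$, and sends $\iota S$ to $-\iota S$. Therefore $\nabla^r\Phi_\Gamma(y)$ annihilates every tensor product of copies of $\iota S$ and $\tilde L$ that has an odd number of factors $\iota S$.

In $\mathcal P_1^V\Phi_\Gamma(y)$, only the following tensors remain, up to permutation of factors:
$$
E\tilde L^{\otimes2},\qquad E[(\iota S)^{\otimes2}\otimes\tilde L],\qquad E\tilde L^{\otimes3}.
$$
By (A.7) applied to $(S,\sqrt HL)$, each is $O(\Lambda/H)$.

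For real $h$, let $A(h,L)$ be the symmetric half-open rectangle with half-widths $(q\sigma_j+h+L_j)_+$. Since $v_m\le\Lambda/H$, Proposition A.1 gives, for $|h|\le\min_jq\sigma_j/2$,
$$
\begin{aligned}
P\{S+\sqrt{v_m}U\in A(h,L)\}&=\Phi_{\Sigma+v_mI}[q\sigma+h]+O(\Lambda/H)\\
&=1-\tau+O(\Lambda|h|+\Lambda/H).
\end{aligned}\tag{B.5}
$$

*Step 5 (Conclusion).* In the block sum defining $L$, discard every block whose term involves a site in $Q'$. In the other blocks, replace $Y$ by $X$. The result $L^o$ is $\mathcal G$-measurable. At most $C(r/b)^d\le\Lambda n/N$ blocks are discarded, so $|L-L^o|_\infty\le\Lambda\rho_b$ w.o.p.

Take $h=\Lambda(\rho_b+\beta)$ with $\Lambda$ large. By (B.4), the coverage probability lies, up to a negligible error, between the two numbers $P\{S+\eta U\in A(\pm h,L^o)\}$. By Lemma A.7, these equal
$$
\sum_mw_m^*P\{S+\sqrt{v_m}U\in A(\pm h,L^o)\}+O(\Lambda\rho_b).
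$$
W.o.p., $A(-2h,L)\subset A(\pm h,L^o)\subset A(2h,L)$. By (B.5), each probability in the sum is $1-\tau+O(\Lambda h)$. Since $\sum w_m^*=1$ and $\sum|w_m^*|<4$, the theorem follows. ∎

## Appendix C. Proofs of Propositions 4.1 and 5.1

### C.1. Proof of Proposition 4.1

Let $\varepsilon_u$ be independent random signs and let $U_{u,i}$ be independent standard normal variables, indexed by $u\in\mathbb Z^d$. In the examples below, $p$ is fixed and $\Sigma$ converges in probability to a positive definite matrix, by (4.1) and Lemma A.3. By (A.7), the higher cumulants tend to zero. On the grid, both facts are immediate. The density of $\Psi_j$ therefore converges uniformly to a nondegenerate Gaussian density.

(a) On the unit cube indexed by $u$, put
$$
Y(s)=\Big(U_{u,1},\dots,U_{u,k},\ \varepsilon_u-\sum_{i\le k}U_{u,i}\Big).
$$
Given $\varepsilon_u$, any $k$ coordinates are nondegenerate Gaussian, and $\operatorname{Cov}Y(s)$ is invertible. So the assumptions hold. The sum of the coordinates of $S$ lies in $N^{-1/2}\mathbb Z$. Hence the cube $(0,N^{-1/2}/(k+2)]^{k+1}$ has probability zero, whereas its $\Psi_j$-mass is at least $cN^{-(k+1)/2}$.

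(b), (c) Halve each unit cube along the first axis. Put $Y=\varepsilon_u+U_{u,1}$ on one half and $Y=\varepsilon_u-U_{u,1}$ on the other. The one-site law satisfies Cramér's condition.

On the grid of centers of the cubes of side $1/2$, we have $\sqrt NS=\sum_u\varepsilon_u$. For uniform random sites,
$$
E\Big(\sqrt NS-\sum_u\varepsilon_u\Big)^2\le2N^2/n\to0.
$$
In both cases the set $\{x\in[0,1]:\operatorname{dist}(\sqrt Nx,\mathbb Z)>1/4\}$ has conditional probability tending to zero in probability. Its $\Psi_j$-mass stays bounded away from zero. It is a union of at most $\sqrt N+1$ intervals, so one of them has error at least $cN^{-1/2}$. ∎

### C.2. Proof of Proposition 5.1

Define $X^h(s)$ by restricting the integral to $\|s-u\|<h/2$. This field is $h$-dependent and approximates $Y$ in $L^2$ to within $Ce^{-ch/4}$. All these fields are $L^2$-continuous, so they have jointly measurable versions.

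For a unit cube $Q$ and $0\le\psi\le1$, we have $\|\int_Q\psi\,dL_j\|_r\le\|\zeta_j\|_r$. For indicators this is Jensen's inequality, and the general case follows by convexity. Summing over unit cubes gives Assumption 2.1(ii).

Assumption 4.1(ii) follows from (4.1) and $\operatorname{Cov}Y(s)=(\int g^2)\operatorname{Cov}\zeta$.

Finally, let $\varphi$ be the characteristic function of $\zeta$. Then
$$
|Ee^{\mathrm i\theta'Y(s)}|=\exp\int\log|\varphi(g(u)\theta)|\,du.
$$
Choose $x_0>0$ so that $\{|g|\ge x_0\}$ has positive measure. The inequality $1-|\varphi(j\theta)|^2\le j^2(1-|\varphi(\theta)|^2)$, valid for integers $j$, shows that $|\varphi(g(u)\theta)|$ is bounded away from one on this set. The bound is uniform over $k$-sparse $\theta$ with $\|\theta\|\ge1$, which gives Assumption 4.1(i). ∎

## Appendix D. Technical tools

**Lemma D.1 (Gaussian derivatives).** *Let $\Gamma$ be positive semidefinite, with diagonal at most one and $K$-sparse eigenvalue at least $\vartheta^2>0$. Then $\Phi_\Gamma\in C^{K-1}$, and*
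$$
\sup_y|\nabla^r\Phi_\Gamma(y)|_1\le\{Cr^4\vartheta^{-4}\log(2p+1)\}^r,\qquad1\le r<K.
$$

*Proof.* We prove the bound for invertible $\Gamma$ and all $r\le K$. The general case follows by considering $\Gamma+\varepsilon I$ and applying the Arzelà–Ascoli theorem.

Let $\varphi$ be the $N(0,\Gamma)$ density. Then $\Phi_\Gamma$ is the oriented integral of $\varphi$ from $x^-$ to $x^+$. Exchanging two endpoints only changes its sign, so by continuity we may assume $x^-<x^+$.

A *face* $\mathsf f$ of the rectangle fixes each coordinate in a set $J$ at one of its endpoints; call these values $x_J$. The case $J=\emptyset$ is the rectangle itself. Let $m(\mathsf f)$ be the integral of $\varphi$ over $\mathsf f$.

*Step 1 (Reduction to faces).* Differentiating $m(\mathsf f)$ in an endpoint of a coordinate $i\notin J$ gives $\pm m(\mathsf f,x_i^\pm)$, the integral over the corresponding subface.

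For $j\in J$, put $e=\Gamma_{\cdot J}\Gamma_{JJ}^{-1}e_j$, where $e_j$ is the $j$th basis vector. Then $e$ agrees with $e_j$ on $J$, its entries satisfy $|e|_\infty\le1/\vartheta$ by Cauchy–Schwarz, and $\partial_e\varphi=-(\Gamma_{JJ}^{-1}x_J)_j\varphi$. Integrating over the face,
$$
\partial_{x_j}m(\mathsf f)=-(\Gamma_{JJ}^{-1}x_J)_j\,m(\mathsf f)-\sum_{i\notin J}(e)_i\{m(\mathsf f,x_i^+)-m(\mathsf f,x_i^-)\}.
$$

By induction, each partial derivative of order $r$ has the form $\sum_{|J|\le r}P_{\mathsf f}(x_J)m(\mathsf f)$. Here $P_{\mathsf f}$ is a polynomial of degree at most $r$, whose coefficients depend only on $\Gamma$. At the $i$th differentiation, a face receives contributions from itself and from at most $i$ larger faces. The coefficients therefore have absolute sum at most $(3r\vartheta^{-2})^r$.

A face occurs only if all differentiated endpoints are fixed in it. It thus occurs in at most $r^r$ of the partial derivatives. Hence
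$$
|\nabla^r\Phi_\Gamma|_1\le(3r^2\vartheta^{-2})^r\sum_{\mathsf f:\,|J|\le r}\max\{1,|x_J|_\infty\}^r\,m(\mathsf f). \tag{D.1}
$$

*Step 2 (Summing over faces).* Put $B^2=4r\log(2p+1)$. There are at most $(2p+1)^r$ faces in the sum, and $m(\mathsf f)\le\vartheta^{-r}e^{-|x_J|_\infty^2/2}$. Faces with $|x_J|_\infty>B$ therefore contribute at most $\vartheta^{-r}(2r)^{r/2}$ to the sum in (D.1).

For each remaining face, consider the points $x+\Gamma_{\cdot J}t$, where $x$ is in the relative interior of $\mathsf f$ and each $t_j$ has the outward sign. The point $x$ is the projection of $x+\Gamma_{\cdot J}t$ onto the closed rectangle in the $\Gamma^{-1}$ norm. These sets are thus disjoint for distinct faces.

The Jacobian of this parametrization is $\det\Gamma_{JJ}\ge\vartheta^{2r}$, and
$$
\varphi(x+\Gamma_{\cdot J}t)=\varphi(x)\exp(-t'x_J-t'\Gamma_{JJ}t/2).
$$
Restricting to $|t|_\infty\le1/(rB)$ shows that the set has Gaussian measure at least $e^{-3/2}\{\vartheta^2/(rB)\}^rm(\mathsf f)$. By disjointness, these faces contribute at most $e^{3/2}(rB^2/\vartheta^2)^r$ to the sum in (D.1). This proves the lemma. ∎

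**Lemma D.2 (Stable extrapolation).** *The weights (3.1) satisfy $\sum_m|w_m|<4$, and $\sum_mw_mP(z_m)=P(0)$ for every polynomial $P$ of degree at most $M$. Consequently,*
$$
\Big|\sum_mw_mg(z_m)-g(0)\Big|\le\frac{4(1+M^2)^{M+1}}{(M+1)!}\sup_{[0,1+M^2]}|g^{(M+1)}|.
$$

*Proof.* The identity is Lagrange interpolation. For $M\ge1$, let $T_M$ be the Chebyshev polynomial and take $P(z)=T_M(1-2(z-1)/M^2)$. Then $P(z_m)=(-1)^m$, which is the sign of $w_m$. Hence
$$
\sum_m|w_m|=T_M(1+2/M^2)\le\cosh2<4.
$$
The last claim follows from Taylor's theorem. ∎

**Lemma D.3 (Interpolation of derivatives).** *If $[g]_{R+1}\le B^{R+1}$, then*
$$
[g]_r\le(e^2R^2B)^r([g]_0+e^{-R}),\qquad1\le r\le R.
$$

*Proof.* Fix $y$ and a direction $c$ with $|c|_\infty\le1$. On $|t|\le1/(eB)$, the function $g(y+tc)$ differs from its Taylor polynomial of degree $R$ by at most $e^{-R}$.

Markov's inequality states that $\sup|P'|\le R^2h^{-1}\sup|P|$ on $[-h,h]$ for polynomials of degree at most $R$. Applying it $r$ times gives
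$$
|\partial_c^rg(y)|\le(eR^2B)^r([g]_0+e^{-R}).
$$
Polarization costs a further factor $r^r/r!\le e^r$. ∎
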